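# Nearly maximal entanglement of two quantum bright solitons from a single collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions of distinguishable bright solitons have been proposed as a source of mesoscopic Bell states, which carry one ebit whatever the atom number (arXiv:1401.0666). We show that one collision can produce almost all the entanglement that the internal states of two solitons can hold. For equal attractive couplings we derive the outgoing many-particle state exactly, for all atom numbers and velocities. With $N$ atoms in each soliton, a suitable velocity yields $\log_2N-0.21+o(1)$ ebits, against an upper bound of $\log_2(N+1)$. Unequal couplings with a negative sum reduce to this case in the limit of fast global pulses. For large $N$ the state violates the CHSH inequality with a value above 2.51, and collective spin measurements still detect its entanglement after 35% of the atoms are lost.

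## I. Introduction

A quantum bright soliton binds many atoms into one object that can be moved and scattered. Collisions of such solitons are therefore a natural way to entangle two separated atomic clouds.

Entanglement has been predicted for fast collisions in the Born approximation [1] and, numerically for four atoms, for repeated collisions in a trap [2]. Truncated Wigner simulations indicate that quintic interactions entangle the atom numbers and momenta of large solitons [3]. For two distinguishable solitons A and B, Gertjerenken *et al.* [4] proposed the mesoscopic Bell state

$$
|\psi_{\rm Bell}\rangle=\frac{1}{\sqrt2}\left(|{\rm A},{\rm B}\rangle+e^{i\alpha}|{\rm B},{\rm A}\rangle\right),\tag{1}
$$

where the entries label the left and the right cloud. Billam *et al.* [5] adapted this proposal to two hyperfine states of $^{85}$Rb and simulated it with a truncated Wigner method for the centre of mass.

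Even a perfect state (1) contains only one ebit, and it becomes separable when one atom is lost. Yet an $N$-atom soliton with two hyperfine levels has $N+1$ internal states, so two of them could share $\log_2(N+1)$ ebits.

In this paper we show that a single collision of two fully polarised solitons comes within 0.21 ebit of this bound at large $N$. The solitons do not reflect. They pass through each other and coherently exchange the hyperfine states of a widely distributed number of atoms. The effect is absent in mean-field theory, where orthogonally polarised Manakov solitons keep their polarisations [6]. Rand *et al.* [7] treated the collision noise of such solitons in a linearised quantum theory. Here the exchange involves a finite fraction of all atoms.

Our algebraic tools are established. Bound-state scattering for contact interactions goes back to McGuire [8] and Yang [9]. Its spin part is the fused $R$-matrix of Kulish, Reshetikhin and Sklyanin [10], for which general matrix-element formulas exist [11]. Duran [12] recently showed that this matrix has nearly maximal entangling power, measured by the linear entropy averaged over Haar-random product inputs. Such inputs would be highly non-classical states of each soliton. Our contribution is to show that the simplest input suffices at relative velocities of order $\sqrt N$, to determine the resulting entanglement, and to prove that it can be detected.

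Section II sets up the model and states the outgoing state, which sec. III derives. Section IV treats unequal couplings. The entanglement is calculated in sec. V and its signatures in sec. VI. Section VII concludes.

## II. Model

We consider $N+M$ bosons of mass $m$ with hyperfine states A and B in a one-dimensional waveguide,

$$
\hat H=-\frac{\hbar^2}{2m}\sum_j\partial_{x_j}^2+\sum_{i<j}G_{ij}\,\delta(x_i-x_j).\tag{2}
$$

The coupling $G_{ij}$ equals $g_{\rm A}$, $g_{\rm B}$ or $g_{\rm AB}$, according to the states of the two atoms. This is the model of ref. [5] without axial confinement. We treat A and B as spin up and spin down. The collective spins of the left and right clouds are $\mathbf S^{\rm L}$ and $\mathbf S^{\rm R}$, and $\mathbf J=\mathbf S^{\rm L}+\mathbf S^{\rm R}$.

Except in sec. IV we take $g_{\rm A}=g_{\rm B}=g_{\rm AB}=g<0$, so that $\mathbf J$ is conserved. We set $\hbar=2m=1$ and $g=-2c$. An $N$-atom soliton has the internal wave function and energy [8]

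$$
\phi_N\propto\exp\Big(-\frac c2\sum_{i<j}|x_i-x_j|\Big),\qquad E_N=-\frac{c^2}{12}N(N^2-1),
$$

and can carry any symmetric spin state.

A soliton of $N$ atoms in state A arrives from the left with momentum $p$ per atom. A soliton of $M$ atoms in state B arrives from the right with momentum $q$ per atom. Their motion is described by a smooth product wave packet $f(p,q)$ with compact support in $q<0<p$. With $v$ the relative velocity, we define

$$
u=\frac{p-q}{c}=\frac{\hbar v}{|g|},\qquad \bar N=\frac{N+M}{2},\qquad w=u^2+\frac{(N-M)^2}{4}.\tag{3}
$$

Let $K=\min(N,M)$. For $0\le k\le K$, let $|k\rangle$ be the product of two symmetric spin states: $M$ atoms on the left, of which $k$ are in A, and $N$ atoms on the right, of which $k$ are in B. For $N=M$, the two branches of (1) are $k=0$ and $k=N$.

**Outgoing state.** *As $t\to\infty$, the state approaches in norm that of two free solitons with unchanged atom numbers and momenta. Each momentum component carries the spin state*

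$$
|\chi(u)\rangle=\sum_{k=0}^K\chi_k|k\rangle,\qquad
\frac{\chi_k}{\chi_{k-1}}=-\frac{\sqrt{(N-k+1)(M-k+1)}}{\bar N-k+iu},\tag{4}
$$

*with Schmidt probabilities*

$$
P_k=|\chi_k|^2=\frac{w}{(\bar N-k)^2+u^2}\prod_{l=0}^{k-1}\left[1-\frac{w}{(\bar N-l)^2+u^2}\right].\tag{5}
$$

No restriction on the collision energy is needed.

## III. Justifying the two-soliton picture at all velocities

### A. Stationary states

By Bose symmetry it suffices to work in the sector $x_1<\dots<x_{N+M}$, with the $j$th spin belonging to the $j$th atom from the left. Let $\pi_j$ exchange spins $j$ and $j+1$. Inside the sector the atoms are free, and at $x_{j+1}=x_j$ the wave function obeys

$$
(1-\pi_j)\Psi=0,\qquad(\partial_{x_{j+1}}-\partial_{x_j}+c)(1+\pi_j)\Psi=0.\tag{6}
$$

Let $\lambda^{\rm in}$ be the list of rapidities formed by the two strings

$$
p+ic\Big(a-\frac{N+1}{2}\Big),\quad a=1,\dots,N;\qquad q+ic\Big(b-\frac{M+1}{2}\Big),\quad b=1,\dots,M,
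$$

in this order. Following Yang [9], we sum over all reorderings $\lambda$ of the list,

$$
\Psi_{pq}=\sum_\lambda\mathcal A(\lambda)\,e^{i\sum_j\lambda_jx_j},\qquad \mathcal A(\lambda^{\rm in})=|{\rm A}\dots{\rm A}\,{\rm B}\dots{\rm B}\rangle .
$$

Let $\lambda'$ be $\lambda$ with entries $j$ and $j+1$ exchanged. This pair of terms satisfies (6) if

$$
\mathcal A(\lambda')=Y_j(\lambda_j-\lambda_{j+1})\mathcal A(\lambda),\qquad Y_j(z)=\frac{z\pi_j+ic}{z-ic}.\tag{7}
$$

We use (7) only in the direction that adds an inversion relative to $\lambda^{\rm in}$. Then $z$ either has real part $p-q$ or is a negative integer multiple of $ic$, so the pole never occurs. Distant $Y_j$ commute, and neighbouring ones obey the Yang–Baxter relation

$$
Y_j(z)Y_{j+1}(z+z')Y_j(z')=Y_{j+1}(z')Y_j(z+z')Y_{j+1}(z).
$$

Hence all shortest sequences of exchanges give the same $\mathcal A(\lambda)$, and (6) holds.

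If $\lambda$ disturbs the internal order of a string, it reverses two consecutive members of that string. A shortest sequence can begin by exchanging these two. Since $Y_j(-ic)=(\pi_j-1)/2$ annihilates symmetric spins, $\mathcal A(\lambda)=0$. Only interleavings of the two ordered strings survive.

Suppose that the first $j$ entries of an interleaving contain $a_j$ members of the first string and $b_j$ of the second. Summation by parts gives

$$
\big|e^{i\sum_j\lambda_jx_j}\big|=\exp\Big\{-\frac c2\sum_{j=1}^{N+M-1}\big[a_j(N-a_j)+b_j(M-b_j)\big](x_{j+1}-x_j)\Big\}.\tag{8}
$$

This decays in every gap, with two exceptions: $\lambda^{\rm in}$, and the ordering $\lambda^{\rm out}$ in which the strings have changed places. Both exceptional terms are products $\phi_N\phi_M$ times plane waves for the two centres of mass.

### B. Wave packets

The function

$$
\Psi(t)=\int dp\,dq\,f(p,q)\,e^{-it(Np^2+Mq^2+E_N+E_M)}\,\Psi_{pq}
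$$

has square-integrable second derivatives in the sector and obeys (6). It therefore solves the Schrödinger equation.

Consider a term that decays in every gap. A Fourier transform in $x_1$ at fixed gaps fixes the total momentum $Np+Mq$. The remaining integral over $u$ contains the phase $\exp[-itc^2u^2NM/(N+M)]$, and vanishes as $|t|\to\infty$ by the Riemann–Lebesgue lemma. Equation (8) provides a square-integrable majorant, so the term vanishes in norm.

The two exceptional terms are freely moving soliton pairs, restricted to the sector. Their separation grows linearly with $|t|$, while their internal sizes stay fixed. The term $\lambda^{\rm in}$ thus lies entirely inside the sector as $t\to-\infty$ and leaves it as $t\to+\infty$. The term $\lambda^{\rm out}$ does the opposite.

The outgoing state is therefore a pair of solitons with spin state $|\chi\rangle=\mathcal A(\lambda^{\rm out})$. Norm conservation for every $f$ gives $\langle\chi|\chi\rangle=1$. One further exchange within either string of $\lambda^{\rm out}$ yields a vanishing amplitude, so $(\pi_j-1)|\chi\rangle=0$ within each soliton. As $J_z$ is conserved, $|\chi\rangle$ is a combination of the states $|k\rangle$.

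### C. Spin amplitudes

To find the coefficients we use a standard Yangian-type operator,

$$
Q(\lambda)=\sum_j\lambda_j\hat n_j+ic\sum_{i<j}\sigma_i^+\sigma_j^-,\qquad \hat n=|{\rm A}\rangle\langle{\rm A}|,\quad\sigma^+=|{\rm A}\rangle\langle{\rm B}|.
$$

It satisfies $Y_j(z)Q(\lambda)=Q(\lambda')Y_j(z)$ for $z=\lambda_j-\lambda_{j+1}$. Indeed, the terms involving other sites commute with $\pi_j$, and the relation is trivial on $|{\rm AA}\rangle$ and $|{\rm BB}\rangle$. On $|{\rm AB}\rangle,|{\rm BA}\rangle$ it reads

$$
\begin{pmatrix}ic&z\\z&ic\end{pmatrix}\begin{pmatrix}\lambda_j&ic\\0&\lambda_{j+1}\end{pmatrix}
=\begin{pmatrix}\lambda_{j+1}&ic\\0&\lambda_j\end{pmatrix}\begin{pmatrix}ic&z\\z&ic\end{pmatrix},
$$

which holds by direct multiplication.

The incoming spin state has no B to the left of an A. It is therefore an eigenvector of $Q(\lambda^{\rm in})$ with eigenvalue $Np$, and consequently $Q(\lambda^{\rm out})|\chi\rangle=Np|\chi\rangle$.

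We project this equation onto $\langle k|$. The first sum in $Q$ gives $kq+(N-k)p$. Pairs within a soliton give $ic[k(M-k)+k(N-k)]/2$. Pairs between the solitons give $icS_+^{\rm L}S_-^{\rm R}$, where

$$
S_+^{\rm L}S_-^{\rm R}|k-1\rangle=k\sqrt{(N-k+1)(M-k+1)}\,|k\rangle.\tag{9}
$$

For $k\ge1$, division by $ick$ yields the recursion (4).

Since $(N-l)(M-l)=(\bar N-l)^2+u^2-w$, the numbers (5) have the ratios required by (4). Their sum telescopes to one, because the factor with $l=K$ vanishes. This proves (5).

## IV. Suitable pulse sequence

The couplings of a real atom are unequal. They can be symmetrised by coherent averaging, an idea from magnetic resonance [13] that has also been used to engineer condensate nonlinearities [14].

Bosons in contact are in a spin triplet. In terms of the pair spin $\boldsymbol\Sigma$, their coupling is

$$
G=g_{\rm AB}+\tfrac12(g_{\rm A}-g_{\rm B})\Sigma_z+\tfrac12(g_{\rm A}+g_{\rm B}-2g_{\rm AB})\Sigma_z^2 .
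$$

We apply instantaneous, spatially uniform spin rotations with period $\tau$. In the frame that follows them, $\Sigma_z$ is replaced by each of $\pm\Sigma_x,\pm\Sigma_y,\pm\Sigma_z$ for a time $\tau/6$. As $\boldsymbol\Sigma^2=2$, the average coupling is the scalar

$$
g=\tfrac13\left(g_{\rm A}+g_{\rm B}+g_{\rm AB}\right).\tag{10}
$$

The $^{85}$Rb scattering lengths $-410a_0$, $-460a_0$ and $30a_0$ used in ref. [5] average to the attractive value $-280a_0$.

**Averaged dynamics.** *For fixed atom numbers, time $T$ and initial state, the state at time $T$ in this frame converges in norm as $\tau\to0$ to the one generated by the single coupling (10).*

Because contact interactions are unbounded, this requires a proof. Let $\hat H_0$ be the kinetic energy, and let $\gamma$ restrict a wave function to the hyperplanes $x_i=x_j$. The interaction is then $\gamma^\dagger G_\tau(t)\gamma$. We set the irrelevant singlet coupling to $g$ and switch off all couplings after time $T$. By density, we may assume finite initial kinetic energy.

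Duhamel's formula for $\zeta_\tau(t)=\gamma\Psi_\tau(t)$ reads

$$
\zeta_\tau=\zeta_{\rm free}-\mathcal K G_\tau\zeta_\tau .
$$

We regard this as an equation in $L^2(e^{-2\eta t}dt)$. After a Laplace transform, $\mathcal K$ multiplies by $F(z)=\gamma(\hat H_0-z)^{-1}\gamma^\dagger$, with $z=E+i\eta$. We need two properties:

(a) $\|F(z)\|\le C\eta^{-1/2}$, uniformly in $E$.

(b) At fixed $\eta$, $F(z)\to0$ strongly as $|E|\to\infty$.

In momentum space, a diagonal block of $F$ multiplies by ${\rm const}\times(\varepsilon-z)^{-1/2}$ with $\varepsilon\ge0$. It has both properties.

For two different hyperplanes, we Fourier transform along their common directions, which contribute an energy $\varepsilon\ge0$. The block becomes an integral operator in one variable with kernel ${\rm const}/[\Omega(\kappa,\kappa')+\varepsilon-z]$, where $\Omega$ is a positive definite quadratic form. Its squared Hilbert–Schmidt norm is a constant times

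$$
\int\frac{d^2k}{|k^2+\varepsilon-z|^2}\le\frac{\pi^2}{\eta},
$$

which gives (a). For $\kappa'$ and $\varepsilon$ in compact sets, $\int d\kappa\,|\Omega+\varepsilon-z|^{-2}\to0$ uniformly as $|E|\to\infty$. The Cauchy–Schwarz inequality then gives (b) on vectors with compact momentum support, and (a) extends it to all vectors.

Choose $\eta$ so large that $\|\mathcal K\|\,\|G_\tau\|\le1/2$. With $\zeta$ the solution for the averaged coupling $\bar G$, subtraction of the two equations gives

$$
\|\zeta_\tau-\zeta\|\le2\,\|\mathcal K(G_\tau-\bar G)\zeta\|.
$$

To see that the right side vanishes, approximate $\zeta$ by a finite sum of fixed vectors times bounded scalar functions. The vector $(G_\tau-\bar G)\zeta$ is then a finite sum of the same kind, whose scalar functions are bounded, supported in $[0,T]$ and weakly convergent to zero. Their Laplace transforms are bounded in $L^2(dE)$ and tend to zero in $L^2$ on bounded intervals. Property (b) controls large $|E|$.

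Thus $\zeta_\tau\to\zeta$, and $G_\tau\zeta_\tau\to\bar G\zeta$ weakly. Duhamel's formula now shows that $\Psi_\tau(T)$ converges weakly to the averaged solution. Both have unit norm, so the convergence is in norm.

## V. Entanglement of two colliding bright solitons

The entanglement entropy of (4) is $\mathcal E(u)=-\sum_kP_k\log_2P_k$. No spin state of the two solitons can exceed $\log_2(K+1)$.

### A. Any atom number

Equation (4) shows that

$$
P_k\le P_{k-1}\iff w\ge2(\bar N-k)+1.\tag{11}
$$

For $N=M$ and $u^2=2N$, the largest probability is therefore $P_0=2/(N+2)$. Hence, **for every $N$**,

$$
\mathcal E\big(\sqrt{2N}\big)\ge\log_2(N+2)-1.\tag{12}
$$

This is less than one ebit below the maximum. For the $N=90$ of ref. [5] it guarantees more than 5.5 ebits.

By Nielsen's majorisation theorem [15], local operations and classical communication convert a pure state with certainty into a maximally entangled state of rank $r$ if and only if $\max_kP_k\le1/r$. Our state thus supplies rank $\lfloor N/2\rfloor+1$. For $N\ge2$ it can in particular be converted into (1).

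### B. Large atom numbers

Let $\bar N\to\infty$ with $w/\bar N\to s\in(0,\infty)$. This allows an imbalance $N-M$ of the order of the shot noise, and implies $K/\bar N\to1$.

Put $x=1-k/\bar N$. At fixed $x>0$, the logarithm of the product in (5) is a Riemann sum converging to $-s\int_x^1dx'/x'^2$. Therefore

$$
\bar NP_k\to\rho_s(x)=\frac{s}{x^2}\,e^{-s(1/x-1)},\qquad0<x\le1.\tag{13}
$$

This is the density of $x=s/(s+\xi)$, where $\xi$ is exponentially distributed with mean one. An overbar will denote an average over it.

By (11), the largest $P_k$ occurs at $k=0$ or where $\bar N-k\ge(w-1)/2$. Since $P_k\le w/(\bar N-k)^2$, the numbers $\bar NP_k$ are uniformly bounded. Bounded convergence gives

$$
\mathcal E=\log_2\bar N+\frac{h(s)}{\ln2}+o(1),\qquad h(s)=-\overline{\ln\rho_s}=1-\ln s-2e^s{\rm E}_1(s),\tag{14}
$$

where ${\rm E}_1$ is the exponential integral. Here we used $\overline{\ln(1+\xi/s)}=e^s{\rm E}_1(s)$.

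The derivative is $h'(s)=(1-2\bar x)/s$, and $\bar x=se^s{\rm E}_1(s)$ increases from 0 to 1. The unique maximum therefore occurs at $\bar x=1/2$, when on average half of the atoms have changed state. From ${\rm E}_1(0.61)=0.44535$ one finds $s_*=0.6101$ and $h(s_*)=-0.1450$. This gives our main result:

$$
\boxed{\;\mathcal E=\log_2\bar N-0.209\ldots+o(1)\quad\text{for}\quad \frac{w}{\bar N}\to s_*.\;}\tag{15}
$$

For comparison, a random pure state of two equally large systems falls short of the maximum by 0.72 ebit [16].

After a local adjustment of phases, the fidelity with a maximally entangled state of full rank is

$$
\frac{\big(\sum_k\sqrt{P_k}\big)^2}{K+1}\to se^s{\rm E}_1(s/2)^2,
$$

which equals 0.896 at $s_*$.

For $N=M$, the centre-of-mass-frame kinetic energy is $Nc^2u^2/2$. At the optimum it tends to 1.22 times the binding energy $E_{N-1}-E_N$ of one atom.

### C. Velocity spread

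A packet of any width produces at least the packet average of $\mathcal E(u)$ as total left–right entanglement. Indeed, $k$ can be read off on either side, so the reduced state on the left is block diagonal in $k$. Its entropy is at least the Shannon entropy of the averaged $P_k$, and concavity gives the claim.

For a narrow packet, the spin state alone is nearly pure. Let $u_{\min}$ be the smallest value of $u$ in the packet. Equation (4) gives

$$
\Big|\partial_u\ln\frac{\chi_k}{\chi_0}\Big|\le\sum_{l=1}^K\frac1{|\bar N-l+iu|}\le\Lambda\equiv\frac1{u_{\min}}+\operatorname{arsinh}\frac{\bar N}{u_{\min}}.
$$

This bounds the Fubini–Study speed of $|\chi(u)\rangle$. For a packet with mean $u_0$ and standard deviation $\delta u$, the spin state therefore has fidelity at least $1-\Lambda^2\delta u^2$ with $|\chi(u_0)\rangle$. In the regime (15), $\Lambda$ grows only as $\ln\bar N$.

## VI. Telling the outgoing state from a statistical mixture

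Both tests below depend only on the $P_k$ and on conserved moments of $\mathbf J$. Their large-$\bar N$ forms therefore hold whenever $w/\bar N\to s_*$ uniformly over the packet, even if the spin state is mixed.

We need two moments of $y=4x(1-x)$. Integration by parts gives $\overline{x^{r+1}}=s(1-\overline{x^r})/r$ for $r\ge1$. At $s_*$, where $\bar x=1/2$, this yields

$$
\mu_1=\overline y=0.780,\qquad\mu_2=\overline{y^2}=0.661.\tag{16}
$$

### A. Bell inequality

We use rotated parity measurements, as considered for large spins by Peres [17] and for light by Banaszek and Wódkiewicz [18]. The two clouds are rotated about the $y$ axis by angles $\alpha$ and $\beta$. One then records the parity of the number of A atoms on the left and of B atoms on the right.

Before the rotations, the product of these parities is $+1$ on every $|k\rangle$. Each parity anticommutes with the local $S_y$. The correlation is therefore

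$$
C(\alpha,\beta)=\big\langle e^{2i(\alpha S_y^{\rm L}+\beta S_y^{\rm R})}\big\rangle .
$$

Local realism requires [19]

$$
\mathcal B=C(\alpha,\beta)+C(\alpha,\beta')+C(\alpha',\beta)-C(\alpha',\beta')\le2 .
$$

**Every collision with $N+M\ge3$ violates this inequality.** Take $\alpha=\beta=0$ and $\alpha'=-\beta'=\theta$. Expansion gives $\mathcal B=2-4\theta^2\langle S_y^{\rm L}S_y^{\rm R}\rangle+O(\theta^4)$. Equations (4) and (9) give

$$
\langle S_y^{\rm L}S_y^{\rm R}\rangle=\tfrac12{\rm Re}\,\langle S_+^{\rm L}S_-^{\rm R}\rangle=-\tfrac12\sum_kk(\bar N-k)P_k<0 .
$$

Hence $\mathcal B>2$ for small $\theta$, for any velocity distribution.

**The violation stays finite for large atom numbers.** Write the exponent in $C$ as $2i[(\alpha-\beta)S_y^{\rm L}+\beta J_y]$. The collision conserves $\langle J_y^2\rangle=\bar N/2$, so dropping $\beta J_y$ changes $C$ by at most $|\beta|\sqrt{2\bar N}$. This vanishes for angles of order $1/\bar N$.

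The left spin state is diagonal in $k$, and Wigner's rotation formula gives

$$
\langle k|e^{2i\theta S_y^{\rm L}}|k\rangle=\sum_r(-1)^r\binom kr\binom{M-k}r\sin^{2r}\theta\,\cos^{M-2r}\theta .
$$

For $\theta=t/\bar N$ this converges, by dominated convergence of the series, to the Bessel function ${\rm J}_0(t\sqrt y)$. The settings $(\alpha,\alpha',\beta,\beta')=(0,2,1,-1)/\bar N$ therefore give

$$
\mathcal B\to\overline{3{\rm J}_0(\sqrt y)-{\rm J}_0(3\sqrt y)}.
$$

On $0\le y\le1$, the power series of this function alternates, with decreasing terms from the linear term on. The function is thus at least $2+y\,b(y)$, where

$$
b(y)=\frac32-\frac{39}{32}y+\frac{121}{384}y^2-\frac{1093}{24576}y^3
$$

is convex on $[0,1]$. Jensen's inequality with the weight $y/\mu_1$ yields

$$
\lim\mathcal B\ge2+\mu_1\,b(\mu_2/\mu_1)>2.51.\tag{17}
$$

### B. Atom loss

Parity measurements require single-atom resolution. A more tolerant test follows from the number–phase argument of refs. [20,21], which we repeat in the form we need.

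For one cloud, let $V_z={\rm Var}\,S_z$, $V_\perp={\rm Var}\,S_x+{\rm Var}\,S_y$ and $W=\big\langle\sqrt{S_x^2+S_y^2}\big\rangle$. Two uncertainty relations add up to $4V_zV_\perp\ge\langle S_x\rangle^2+\langle S_y\rangle^2$. Hence $(V_z+\frac14)V_\perp\ge W^2/4$.

Variances add in product states, so the Cauchy–Schwarz inequality gives

$$
\Big[\big({\rm Var}\,J_z+\tfrac12\big)\big({\rm Var}\,J_x+{\rm Var}\,J_y\big)\Big]^{1/2}\ge\frac{W^{\rm L}+W^{\rm R}}2 .\tag{18}
$$

The left side is concave in the state and the right side is linear. Thus (18) holds for all separable states.

For a spin-symmetric cloud, $S_x^2+S_y^2=n_{\rm A}n_{\rm B}+(n_{\rm A}+n_{\rm B})/2$. The quantity $W$ then follows from counting the atoms in each hyperfine state.

Now let each atom be lost independently with probability $\ell$ after the collision. Each cloud remains spin-symmetric. Binomial thinning of the fixed totals $N$ and $M$ gives

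$$
{\rm Var}\,J_z=\tfrac12\ell(1-\ell)\bar N .
$$

The pair terms in $J_x^2+J_y^2$ have zero mean initially. They are conserved by the collision and only rescaled by loss, so

$$
{\rm Var}\,J_x+{\rm Var}\,J_y=(1-\ell)\bar N .
$$

Finally, (13) and the law of large numbers give

$$
W^{\rm L}+W^{\rm R}=(1-\ell)\bar N\,[\nu+o(1)],\qquad\nu=\overline{\sqrt y}.
$$

For large $\bar N$, inequality (18) is therefore violated whenever $\ell<\nu^2/2$. Hölder's inequality gives $\nu^2\ge\mu_1^3/\mu_2>0.71$. **The entanglement is thus detected for every loss probability up to 35%.** Additional counting noise with variance $o(\bar N)$ does not change this threshold.

## VII. Conclusion

We have derived the full many-particle state produced by the collision of two oppositely polarised quantum bright solitons. Compared with the Bell-state schemes of refs. [4,5], the main gains are:

1. One collision yields $\log_2N-0.21+o(1)$ ebits instead of one. No spin state of the two solitons can improve on this by more than 0.21 ebit asymptotically, and (12) comes within one ebit of the maximum for every $N$.
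2. The outgoing state follows from the many-particle Schrödinger equation, without a truncated Wigner or low-energy approximation.
3. With fast pulses, the three couplings need only have a negative sum.
4. The state violates a Bell inequality by an amount that stays finite as $N$ grows. Its entanglement remains detectable after 35% atom loss, whereas (1) does not survive the loss of one atom.

These results concern the strictly one-dimensional model without an axial trap or loss during the collision. The pulse limit is taken at fixed atom number, and we have not determined how fast the pulses must be in a particular experiment. An ideal, loss-free state (1) would also reach a larger CHSH value, $2\sqrt2$, than our bound (17).

## References

[1] M. Lewenstein and B. A. Malomed, New J. Phys. **11**, 113014 (2009).

[2] D. I. H. Holdaway, C. Weiss and S. A. Gardiner, Phys. Rev. A **89**, 013611 (2014).

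[3] A. Sreedharan, S. Kuriyattil and S. Wüster, *Hyper-entangling mesoscopic bound states*, arXiv:2202.06120.

[4] B. Gertjerenken *et al.*, Phys. Rev. Lett. **111**, 100406 (2013).

[5] T. P. Billam, C. L. Blackley, B. Gertjerenken, S. L. Cornish and C. Weiss, *Entangling two distinguishable quantum bright solitons via collisions*, arXiv:1401.0666.

[6] S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

[7] D. Rand, K. Steiglitz and P. R. Prucnal, Phys. Rev. A **71**, 053805 (2005).

[8] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[9] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); Phys. Rev. **168**, 1920 (1968).

[10] P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. **5**, 393 (1981).

[11] V. V. Mangazeev, Nucl. Phys. B **882**, 70 (2014).

[12] D. Duran, *Entangling power of Lie-group-symmetric Yang-Baxter gates*, arXiv:2612.50040.

[13] J. S. Waugh, L. M. Huber and U. Haeberlen, Phys. Rev. Lett. **20**, 180 (1968).

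[14] N. Goldman *et al.*, *Floquet-engineered nonlinearities and controllable pair-hopping processes*, arXiv:2304.05865.

[15] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[16] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993).

[17] A. Peres, Phys. Rev. A **46**, 4413 (1992).

[18] K. Banaszek and K. Wódkiewicz, Phys. Rev. A **58**, 4345 (1998).

[19] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[20] K. Lange *et al.*, Science **360**, 416 (2018).

[21] G. Vitagliano *et al.*, Quantum **7**, 914 (2023).
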